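\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
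\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\title{The LVM construction for arbitrary complex Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seade recently extended the tangency construction of L\'opez de Medrano, Verjovsky and Meersseman from diagonal groups to Samelson groups. We prove that the construction works for any connected complex Lie group, provided that tangencies exist and are non-degenerate local minima of the norm. We classify the groups having a representation all of whose multiples satisfy this condition. Using the new groups we construct, in every complex dimension $n\ge5$, a manifold that is at least $(n-2)$-connected, has a rational function field of transcendence degree $n-2$, has no non-constant holomorphic map to a compact K\"ahler manifold, and has connected automorphism group $(\C^*)^2$. No manifold of tangencies of dimension $n$ is more highly connected than this one or has a smaller maximal compact torus of automorphisms.
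\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex Lie group of dimension $k$, with Lie algebra $\fg$. Let $V$ be a finite-dimensional holomorphic representation of $G$, equipped with a Hermitian inner product. The orbits of $G$ are tangent to the spheres centred at $0$ along
\[
H=\{v\in V\setminus\{0\}:\ \langle \xi v,v\rangle=0\text{ for all }\xi\in\fg\}.
\]
The type of a tangency $v\in H$ is given by the real quadratic form
\[
Q_v(\xi)=\frac12\,\frac{d^2}{dt^2}\Big|_{t=0}\|e^{t\xi}v\|^2=\|\xi v\|^2+\re\langle\xi^2v,v\rangle,\qquad \xi\in\fg .
\]

\subsection*{Known results}
For suitable diagonal actions of $\C^k$, L\'opez de Medrano--Verjovsky \cite{LV} and Meersseman \cite{Me} showed that $H$ is a global transversal to the orbits in an open set. Then $H/\C^*$ is a compact complex manifold, called an LVM manifold. These manifolds have maximal torus actions in the sense of Ishida \cite{Is}.

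The most general version of the construction that we know is due to Seade \cite[Theorems A and B]{Se}. There $G$ is a \emph{Samelson group}: $\fg=\mathfrak a\oplus\fn^+$ is a real complement to a subalgebra $\fk\subset\mathfrak u(V)$ in $\fk^\C$, where $\mathfrak a$ lies in a Cartan subalgebra and $\fn^+$ is the sum of the positive root spaces. One assumes that $H\ne\varnothing$ and that $\fk$ acts infinitesimally freely on $H$. The proof uses Kempf--Ness convexity for $\fk^\C$.

As an application, \cite[Theorem C]{Se} gives, for each $m\ge5$, a $4$-connected compact complex manifold $N$ of dimension $2m-3$. Its function field is rational of transcendence degree $m-2$, and it has no non-constant holomorphic map to a projective space. The group $\Aut^0(N)$ is abelian of dimension $m-1$, and its maximal compact torus has dimension $m+1$. In particular $N$ has no maximal torus action.

Two other lines of work are relevant. B\'erczi and Kirwan \cite[Theorem 1.1]{BK} describe non-reductive GIT quotients by zero sets of moment maps. They treat algebraic groups with internally graded unipotent radical and well-adapted linearizations, and their quotients are projective. Complex structures on products of odd spheres and of circle bundles were constructed in \cite{CE,LN,ST}. An $n$-dimensional product of spheres obtained as in \cite{CE,LN} from a linear flow on $\C^{n+1}$ has $\dim\Aut^0\ge n$, because the commuting linear vector fields descend to it.

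\subsection*{New results}
We first remove all structural hypotheses on $G$.

\begin{definition}
The Hermitian representation $V$ is \emph{admissible} if $H\neq\varnothing$ and $Q_v$ is positive definite on $\fg$ for every $v\in H$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $V$ be an admissible representation of a connected complex Lie group $G$ of dimension $k$, and put $\cS=\{v\in V:\inf_{g\in G}\|gv\|>0\}$.
\begin{enumerate}
\item $H$ is a smooth manifold, $\cS$ is open, and $G\times H\to\cS$, $(g,v)\mapsto gv$, is a diffeomorphism.
\item $N(G,V)=\PP(\cS)/G$ is a compact complex manifold of dimension $\dim V-k-1$, diffeomorphic to $H/\C^*$. The map $\PP(\cS)\to N(G,V)$ is a holomorphic principal $G$-bundle.
\item $G$ is contractible, hence solvable. For a right-invariant Riemannian distance on $G$ there are $\delta>0$ and, for each $v\in\cS$, a constant $c_v>0$ such that
\[
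\|gv\|\ge c_v\,e^{\delta\operatorname{dist}(1,g)}\qquad(g\in G).
\]
\item If $\fg_s\subset\End(V)$ is a smooth family of complex Lie subalgebras with $\fg_0=\fg$, then for small $s$ the action of $\fg_s$ is admissible and gives a manifold diffeomorphic to $N(G,V)$.
\end{enumerate}
\end{theorem}

Under Seade's hypotheses, admissibility is the pointwise computation \cite[Proposition 3.3]{Se}. So Theorem~\ref{thm:main} contains Theorems A(1), A(2) and B of \cite{Se}. Moreover, those results conclude that the action is free and that the tangencies are non-degenerate minima. Hence admissibility is \emph{necessary and sufficient} for their conclusions to hold.

Next we ask which groups occur. Meersseman's condition on a diagonal action is preserved when the coordinates are repeated. We determine all groups that have an admissible representation with this property. Direct sums are orthogonal.

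\begin{theorem}\label{thm:groups}
Let $G\ne1$ be a connected complex Lie group and $r=\dim\fg/[\fg,\fg]$. The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ has a Hermitian representation $V$ such that $V^{\oplus m}$ is admissible for all $m\ge1$.
\item[(b)] $G$ has a Hermitian representation $V$ such that $V^{\oplus(2r+1)}$ is admissible.
\item[(c)] $G$ is simply connected, and for some $\xi\in\fg$ all eigenvalues of $\ad\xi$ on $[\fg,\fg]$ have positive real part.
\end{enumerate}
\end{theorem}

For a Samelson group $[\fg,\fg]=\fn^+$, which leaves finitely many possibilities in each dimension. By Theorem~\ref{thm:groups}, every positively graded nilpotent Lie algebra occurs as $[\fg,\fg]$, for instance every two-step nilpotent one. Every Samelson group satisfies (c). This includes those of $SU(2)\times SU(2)$, a compact group for which the hypotheses of \cite{Se} can never be met \cite[Proposition 4.9]{Se}. If repetition is not required, still more groups occur (Example~\ref{ex:sol}); we do not classify those.

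The new groups give the following manifolds.

\begin{theorem}\label{thm:examples}
Let $3\le p\le q$, $n=p+q-1$ and $2\le\ell\le q-p+2$. There is an admissible representation whose manifold $N=N(G,V)$ has complex dimension $n$ and the following properties.
\begin{enumerate}
\item $N$ is diffeomorphic to $S^{2p-1}\times S^{2q-1}$. In particular it is $(2p-2)$-connected and has no symplectic form.
\item $\Aut^0(N)\cong(\C^*)^\ell$.
\item The meromorphic function field of $N$ is purely transcendental of degree $n-\ell$.
\item Every holomorphic map from $N$ to a compact K\"ahler manifold is constant.
\item $N$ has no maximal torus action, is not homogeneous, and is not biholomorphic to any manifold given by Theorems A and B of \cite{Se}.
\end{enumerate}
\end{theorem}

The case $p=3$ gives $4$-connected examples in every dimension $n\ge5$, with every algebraic dimension from $3$ to $n-2$. This includes all the pairs $(2m-3,m-2)$ of \cite[Theorem C]{Se}. The case $q-p\le1$, $\ell=2$ is extremal.

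\begin{corollary}\label{cor:optimal}
For every $n\ge5$, Theorem~\ref{thm:examples} gives an $n$-dimensional manifold with $\Aut^0(N)\cong(\C^*)^2$ that is $(n-1)$-connected for odd $n$ and $(n-2)$-connected for even $n$. Among all manifolds $N(G,V)$ of dimension $n$, it has the highest possible connectivity and the smallest possible maximal compact torus in $\Aut^0$.
\end{corollary}

\begin{center}
\begin{tabular}{l|l|l}
 & \cite[Theorem C]{Se} & Corollary~\ref{cor:optimal}\\\hline
dimension $n$ & odd, $n\ge7$ & every $n\ge5$\\
connectivity & $4$ & $n-1$ or $n-2$ (optimal)\\
$\dim_\C\Aut^0$ & $(n+1)/2$ & $2$\\
maximal compact torus & $(n+5)/2$ & $2$ (optimal)\\
algebraic dimension & $(n-1)/2$ & $n-2$\\
only constant maps to & projective spaces & compact K\"ahler manifolds
\end{tabular}
\end{center}

\medskip
The fibrations in Theorems A(3) and C(2) of \cite{Se} are particular to Samelson groups. What remains of them in general is the torus action of Proposition~\ref{prop:torus}.

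\section{Proof of Theorem~\ref{thm:main}}

The norm need not be convex along one-parameter subgroups of $G$. We use instead its leafwise gradient flow, a standard tool for holomorphic foliations (see \cite{LS}), together with the compactness of $\PP(V)$.

Fix a Euclidean inner product $(\ ,\ )$ on $\fg$ and give $G$ the corresponding right-invariant metric, which is complete. Define $\mu:\PP(V)\to\fg$ by
\[
(\mu([v]),\xi)=\re\langle\xi v,v\rangle/\|v\|^2 .
\]
Since $\fg$ is complex, $M=\mu^{-1}(0)$ equals $H/\C^*$. For $x=[v]$, the gradient of
\[
f_v:G\to\R,\qquad f_v(g)=\log\|gv\|,
\]
at $g$ is the right translate of $\mu(gx)$. Write $\xi\cdot x$ for the infinitesimal action and put
\[
B_x(\xi)=(d\mu_x(\xi\cdot x),\xi)=\frac{d^2}{dt^2}\Big|_{t=0}\log\|e^{t\xi}v\| .
\]
For $x\in M$ the form $B_x=Q_v/\|v\|^2$ is positive definite, so $\xi\mapsto d\mu_x(\xi\cdot x)$ is invertible. Hence $0$ is a regular value of $\mu$, and $M$ is a compact submanifold of real codimension $2k$, transverse to the orbits. These properties and the positivity of $Q$ along the zero set persist under small perturbations, by compactness. Ehresmann's theorem then gives (4).

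Since $f_v(hg)=f_{gv}(h)$, every critical point of $f_v$ is a non-degenerate local minimum. By compactness of $\PP(V)$ there are $\delta,\kappa>0$ such that
\begin{equation}\label{eq:kappa}
|\mu(x)|\le\delta\quad\Longrightarrow\quad B_x(\xi)\ge\kappa|\xi|^2\ \text{ for all }\xi\in\fg .
\end{equation}

\emph{Step 1: a downward gradient trajectory on which $f_v$ is bounded below converges to a critical point.}
The gradient is bounded, so the flow is complete. Let $g(t)$ be such a trajectory and $x(t)=g(t)[v]$. Then
\[
\frac d{dt}f_v(g(t))=-|\mu(x(t))|^2,\qquad \frac d{dt}|\mu(x(t))|^2=-2B_{x(t)}\bigl(\mu(x(t))\bigr).
\]
By the first equation, $|\mu(x(t_0))|\le\delta$ for some $t_0$. By the second equation and \eqref{eq:kappa}, $|\mu(x(t))|\le\delta e^{-\kappa(t-t_0)}$ for $t\ge t_0$. So the trajectory has length at most $\delta/\kappa$ after time $t_0$, and it converges to a critical point.

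\emph{Step 2: if $v\in H$, every trajectory converges to $1$.}
Let $\Omega\subset G$ be the set of points whose trajectory converges to the critical point $1$. It is open, being the basin of a non-degenerate minimum. Its closure is invariant under the flow, and $f_v\ge f_v(1)$ on $\overline\Omega$. By Step 1, the trajectory of any $g\in\overline\Omega$ converges to a critical point $g_1$. The basin of $g_1$ is an open neighbourhood of $g$, so it meets $\Omega$. Thus $g_1=1$ and $g\in\Omega$. Hence $\Omega$ is closed, and $\Omega=G$.

\emph{Step 3: conclusion.}
By transversality and equivariance, $G\times H\to V$ is a local diffeomorphism. If $gv=g'v'$ with $v,v'\in H$, then $g'^{-1}g$ is a critical point of $f_v$. Step 2 gives $g=g'$, so the map is injective. Its image is contained in $\cS$ by Step 2, and it contains $\cS$ by Step 1. This proves (1).

Dividing by $\C^*$ gives an equivariant diffeomorphism $G\times M\to\PP(\cS)$. So the holomorphic action on $\PP(\cS)$ is free and proper, with quotient diffeomorphic to $M$. This proves (2).

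For $v\in H$ the flow moves any compact subset of $G$ into a small ball around $1$. So $G$ is contractible. A non-trivial complex semisimple group is not contractible, so $G$ is solvable by the Levi decomposition. Finally, $f_v$ decreases by at least $\delta$ per unit length along a trajectory until $|\mu|\le\delta$. Therefore
\[
\operatorname{dist}(1,g)\le\delta^{-1}\bigl(f_v(g)-f_v(1)\bigr)+\delta/\kappa\qquad(v\in H).
\]
This is the estimate in (3) for $v\in H$. It follows for every $g_0v\in\cS$, because $\operatorname{dist}(1,gg_0)\ge\operatorname{dist}(1,g)-\operatorname{dist}(1,g_0)$. \qed

\section{Proof of Theorem~\ref{thm:groups}}

Write $\fn=[\fg,\fg]$. The implication (a)$\Rightarrow$(b) is trivial.

\subsection*{(b) implies (c)}
By Theorem~\ref{thm:main}, $G$ is simply connected and solvable. Fix a $G$-invariant complete flag $(F_i)$ in $V$ and a Cartan subalgebra $\fh$, so that $\fg=\fh+\fn$. Let
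\[
V=\bigoplus_{\lambda\in\Lambda}V_\lambda,\qquad \fn=\bigoplus_{\alpha\in R}\fn_\alpha
\]
be the decompositions into non-zero generalized weight spaces of $\fh$. By Lie's theorem each of these weights extends to a character of $\fg$, and the extension is unique. So we regard $\Lambda$ and $R$ as subsets of $(\fg/\fn)^*\cong\R^{2r}$.

The eigenvalues of $\ad\xi$ on $\fn$ are the numbers $\alpha(\xi)$. If (c) fails, then by convex separation there is a relation
\begin{equation}\label{eq:relation}
\sum_{\alpha\in R}c_\alpha\alpha=0,\qquad c_\alpha\ge0,\quad\sum c_\alpha=1 .
\end{equation}
Also $0$ lies in the convex hull of $\Lambda$. Otherwise some $e^{t\xi}$ would tend to $0$ as $t\to+\infty$, and $\cS$ would be empty.

The subspaces $\fn^jV$ decrease to $0$. Let $h(\lambda)$ be the largest $j$ with $V_\lambda\cap\fn^jV\ne0$, and choose $w_\lambda\neq0$ in this intersection. Consider the non-empty polytope of probability vectors $(p_\lambda)$ with $\sum p_\lambda\lambda=0$. Choose a vertex $p$ at which $\sum p_\lambda h(\lambda)$ is maximal. It has at most $2r+1$ non-zero entries. Completing with zeros, we obtain a vector
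\[
w=(w_\lambda)_{p_\lambda>0}\in V^{\oplus(2r+1)} .
\]

We claim that $w\in\cS$. If $w_\lambda\in F_i\setminus F_{i-1}$, then $G$ acts on $F_i/F_{i-1}$ by the character $\chi_\lambda$ with differential $\lambda$. Hence $\|gw_\lambda\|\ge|\chi_\lambda(g)|\operatorname{dist}(w_\lambda,F_{i-1})$. Since $\prod|\chi_\lambda(g)|^{p_\lambda}=1$, for each $g$ some $\lambda$ with $p_\lambda>0$ has $|\chi_\lambda(g)|\ge1$. This proves the claim.

By Theorem~\ref{thm:main}, no non-zero element of $\fg$ kills $w$. So for each $\alpha\in R$ there is $\lambda_\alpha$ with $p_{\lambda_\alpha}>0$ and $\fn_\alpha w_{\lambda_\alpha}\ne0$. It follows that
\[
\lambda_\alpha+\alpha\in\Lambda,\qquad h(\lambda_\alpha+\alpha)>h(\lambda_\alpha).
\]
For a small $\eps>0$ and every $\alpha$, move mass $\eps c_\alpha$ from $\lambda_\alpha$ to $\lambda_\alpha+\alpha$. By \eqref{eq:relation} the new probability vector lies in the same polytope. It has a larger value of $\sum p_\lambda h(\lambda)$, a contradiction.

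\subsection*{(c) implies (a)}
We combine two known ideas: the affine action defined by an invertible derivation \cite{Sn}, and the small shift by a character used in non-reductive GIT \cite{BDHK,BK}.

We may assume $\xi\ne0$, since this is automatic unless $\fg$ is abelian. The generalized kernel $\fh$ of $\ad\xi$ is a subalgebra that contains $\xi$ and is complementary to $\fn$. So $\fh$ is abelian, and $\fh^*$ is the space of characters of $\fg$. Fix a norm $|\cdot|$ on $\fg$.

Choose a real basis $\lambda_1,\dots,\lambda_{2r}$ of $\fh^*$ with $\re\lambda_j(\xi)>0$. Let $\sigma$ be the representation of $\fg$ on
\[
V=\C e\oplus W,\qquad W=\fn\oplus\C^{2r},
\]
that is diagonal with weights $\lambda_j$ on $\C^{2r}$, and is the adjoint representation on $\C e\oplus\fn$, identified with the ideal $\C\xi\oplus\fn$. Thus $\sigma(\fg)V\subset W$, and for $a\in\fh$, $\nu\in\fn$,
\[
\sigma(a)e=0,\qquad \sigma(\nu)e=L\nu:=[\nu,\xi].
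\]
The map $L:\fn\to\fn$ is invertible. Let $\Lambda$ be the set of weights of $\fh$ on $W$. They all satisfy $\re\lambda(\xi)>0$. Choose $\lambda_0=\sum t_j\lambda_j$, with all $t_j>0$, outside every proper real subspace of $\fh^*$ spanned by elements of $\Lambda$.

\emph{The metric.} We make $\C e$, $\fn$ and $\C^{2r}$ orthogonal, with $\|e\|=1$ and the standard metric on $\C^{2r}$. Triangularize the action of $\fh$ on $\fn$ and rescale the basis. For any $\tau>0$ this gives a metric on $\fn$ for which $\|\sigma(a)-\sigma_0(a)\|\le\tau|a|$ on $W$, where $\sigma_0$ is diagonal in an orthonormal basis and has weights $\Lambda$.

We claim that for small $\tau$ there is $c>0$ such that, for all $m$ and all $u\in W\otimes\C^m$,
\begin{equation}\label{eq:pos}
\re\langle\sigma(\xi)u,u\rangle\ge c\|u\|^2,
\end{equation}
and such that the equations
\begin{equation}\label{eq:level}
\langle\sigma(a)u,u\rangle=\lambda_0(a)\qquad(a\in\fh)
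\end{equation}
imply
\begin{equation}\label{eq:abelianhess}
\|\sigma(a)u\|^2+\re\langle\sigma(a)^2u,u\rangle\ge c|a|^2\qquad(a\in\fh).
\end{equation}
Inequality \eqref{eq:pos} holds because $\re\lambda(\xi)>0$ on $\Lambda$. It shows that the solutions of \eqref{eq:level} are bounded, uniformly in $m$ and in small $\tau$. Let $p_\lambda$ be the squared norm of the component of such a solution $u$ with $\sigma_0$-weight $\lambda$. Then $\sum p_\lambda\lambda=\lambda_0+O(\tau)$, and the left side of \eqref{eq:abelianhess} equals
\[
2\sum p_\lambda(\re\lambda(a))^2+O(\tau|a|^2).
\]
For $p$ in the compact set $\{p\ge0:\sum p_\lambda\lambda=\lambda_0\}$, the support of $p$ spans $\fh^*$ over $\R$, by the choice of $\lambda_0$. So the main term is uniformly positive definite for $p$ near this set. This proves the claim. Fix such a metric.

\emph{The representation.} For $\eps>0$ put $\rho=\sigma-\eps^2\lambda_0 I$. This integrates to $G$, because $G$ is simply connected. For small $\eps$ the unit vector
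\[
\Bigl(1-\eps^2\sum t_j\Bigr)^{1/2}e+\eps\,(0;\sqrt{t_1},\dots,\sqrt{t_{2r}})
\]
is a tangency of $V$. So every $V\otimes\C^m$ has a tangency.

Now let $v=e\otimes z+\eps u$ be any unit tangency of $V\otimes\C^m$, with $z\in\C^m$ and $u\in W\otimes\C^m$. The implied constants below do not depend on $m$ or $v$. The tangency equations for $\fh$ are exactly \eqref{eq:level}. So $u$ is bounded and $\|z\|^2=1-O(\eps^2)$. The tangency equations for $\fn$ read $\langle L\nu\otimes z+\eps\sigma(\nu)u,u\rangle=0$. As $L$ is invertible, they give
\begin{equation}\label{eq:orth}
\langle w\otimes z,u\rangle=O(\eps\|w\|)\qquad(w\in\fn).
\end{equation}
Every non-zero element of $\fg$ is a positive multiple of some $\eta=a/\eps+\nu$ with $|a|^2+|\nu|^2=1$. Since $\sigma(\eta)^*e=0$,
\[
\rho(\eta)v=\sigma(a)u+L\nu\otimes z+O(\eps),\qquad \rho(\eta)^*v=\sigma(a)^*u+O(\eps).
\]
Both $\sigma(a)$ and $\sigma(a)^*$ preserve $\fn$. So by \eqref{eq:orth}, the products of $L\nu\otimes z$ with $\sigma(a)u$ and with $\sigma(a)^*u$ are $O(\eps)$. With \eqref{eq:abelianhess} we obtain
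\[
Q_v(\eta)=\|\rho(\eta)v\|^2+\re\langle\rho(\eta)v,\rho(\eta)^*v\rangle\ge c|a|^2+\|L\nu\|^2-O(\eps).
\]
This is positive for all sufficiently small $\eps$, independently of $m$. \qed

\begin{example}\label{ex:sol}
The multiplicity in (b) cannot be replaced by $1$. On $\C^5$, with coordinates $(x_0,x_1,y_0,y_1,z)$, let $\fg$ be spanned by
\[
D=\diag(-1+3i,\ 1+3i,\ -i,\ -2-i,\ 1+3i),\quad \nu_1=E_{21},\quad \nu_2=E_{43}.
\]
Then $[D,\nu_1]=2\nu_1$ and $[D,\nu_2]=-2\nu_2$, so (c) fails. At a tangency $x_0\bar x_1=y_0\bar y_1=0$, and the eigenvalues of $D$, weighted by the squared moduli of the coordinates, sum to zero. If $x_0=0$, at most two distinct eigenvalues occur and they are linearly independent over $\R$. If $y_0=0$, all those that occur satisfy $\im\lambda>\re\lambda$. Both cases are impossible. So $x_1=y_1=0$, and $H$ is given by $|y_0|^2=6|x_0|^2=6|z|^2\ne0$. There
\[
Q_v(tD+s_1\nu_1+s_2\nu_2)=\tfrac12\|(tD+\bar tD^*)v\|^2+|s_1x_0|^2+|s_2y_0|^2
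\]
is positive definite. Hence the representation is admissible.
\end{example}

\section{A torus that always acts}

\begin{proposition}\label{prop:torus}
Let $V$ be an admissible representation of $G\ne1$, and let $r=\dim\fg/[\fg,\fg]$, so that $r\ge1$. Then a compact torus acts on $N(G,V)$ by biholomorphisms, with all orbits of real dimension at least $2r$. In particular $N(G,V)$ has Euler characteristic zero.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, $G$ acts faithfully. Let $B$ be the Zariski closure of $\C^*G$ in $GL(V)$. It is connected and solvable, and $[\Lie B,\Lie B]=[\fg,\fg]$ by Chevalley's theorem \cite[\S7]{Bo}. So $B$ normalizes $G$, preserves $\cS$, and acts on $\cS/G$ and on $N(G,V)$. Write $B=T\ltimes B_u$, where $T\supset\C^*$ is a maximal torus and $B_u$ is unipotent. Let $T_c$ be the maximal compact subgroup of $T$.

Let $K$ be the identity component of the stabilizer in $T_c$ of a point $Gv\in\cS/G$. The group $G\rtimes K$ acts transitively on $Gv$. The stabilizer of $v$ in it is the graph of a continuous map $K\to G$, so it is compact, connected and of dimension $\dim K$. Since $G$ is contractible, $K$ is a maximal compact subgroup of $G\rtimes K$. The stabilizer is therefore conjugate to $K$. After moving $v$ in its orbit, we may assume that $K$ fixes $v$.

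Let $\Lambda$ be the set of $T$-weights that occur in $v$, extended to characters of $B$. They are trivial on $K$. The torus $T$ acts trivially on $\fg/[\fg,\fg]$, so every class in this quotient has a representative $\xi$ commuting with $T$. Such a $\xi$ is the sum of an element of $\Lie T$ and a commuting nilpotent element of $\Lie B_u$. Hence for $t\ge0$
\[
\|e^{t\xi}v\|\le C(1+t)^{\dim V}\exp\bigl(t\max_{\chi\in\Lambda}\re d\chi(\xi)\bigr).
\]
If $\xi\notin[\fg,\fg]$, then $\operatorname{dist}(1,e^{t\xi})$ grows linearly, since the homomorphism $G\to\fg/[\fg,\fg]$ is Lipschitz. Theorem~\ref{thm:main}(3) then gives $\max_\chi\re d\chi(\xi)>0$.

So the convex hull of the functionals $\re d\chi$ on $\fg/[\fg,\fg]\cong\R^{2r}$ contains $0$ in its interior, and $2r+1$ of them are affinely independent. The corresponding characters of $T$ are linearly independent, because each restricts to the identity on the scalars. Hence $\dim T_c/K\ge2r+1$. Passing from $\cS/G$ to its quotient $N(G,V)$ by $\C^*$ lowers the dimension of a $T_c$-orbit by one. This proves the first assertion. A dense one-parameter subgroup of $T_c$ then gives a vector field without zeros.
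\end{proof}

\section{Construction of the examples}

Fix $p,q,\ell$ as in Theorem~\ref{thm:examples}, and put
\[
s=q-p-\ell+3\ge1,\qquad a=s+1,\qquad b=p-2\ge1,\qquad d=a+2 .
\]

\subsection*{A space of injective matrices with few symmetries}
We start from multiplication of polynomials, which defines Schwarzenberger's bundles \cite{Sw}. We modify it so that only a unipotent part of its $SL_2$-symmetry survives.

Let $P_i$ be the space of polynomials in one variable of degree at most $i$. Let $P_{i,j}=P_i\otimes P_j$ be the space of polynomials in $u_1,u_2$ of degree at most $i$ in $u_1$ and at most $j$ in $u_2$. Put $J=\partial_{u_1}+\partial_{u_2}$. Identify $P_{a,b}^*$ with the span of the monomials $\alpha^i\beta^j$, $0\le i\le a$, $0\le j\le b$, by
\[
\alpha^i\beta^j:\ F\longmapsto i!\,j!\,(\partial_{u_1}^{a-i}\partial_{u_2}^{b-j}F)(0,0).
\]
The transpose of $J$ is then $\partial_\alpha+\partial_\beta$. It preserves the $s$-dimensional space
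\[
\Psi=\{(1+\alpha-\beta)R(\alpha):\ \deg R\le s-1\}\subset P_{a,b}^* .
\]
We need the following property:
\begin{equation}\label{eq:inj}
\text{for every $t\in\C$, no non-zero $\psi\in\Psi$ vanishes on }(u_1-t)(u_2-t)P_{a-1,b-1}.
\end{equation}
Since $\Psi$ is invariant under the transposes of the translations $e^{tJ}$, it suffices to prove this for $t=0$. In that case vanishing means that $\psi$ contains no monomial $\alpha^i\beta^j$ with $i<a$ and $j<b$. The part of $\psi$ with $j=0$ is $(1+\alpha)R(\alpha)$, of degree at most $s<a$. So $R=0$.

Let $\Psi^\perp\subset P_{a,b}$ be the annihilator of $\Psi$, and define
\[
\fn=P_{a+1},\qquad X=P_{b+1},\qquad K=(u_1-u_2)\Psi^\perp,\qquad Y=P_{a+1,b+1}/K .
\]
Then $\dim\fn=d$, $\dim X=p$ and $\dim Y=a+b+3+s=d+q-\ell+2$. We regard $\fn$ as a subspace of $\Hom(X,Y)$, by $\nu x=\nu(u_1)x(u_2)\bmod K$. Restriction to $u_1=u_2$ defines a surjection $Y\to P_{a+b+2}$, which sends $\nu x$ to the product of the two polynomials. Hence
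\begin{equation}\label{eq:nonzero}
\nu x\ne0\quad\text{whenever }\nu\ne0\text{ and }x\ne0 .
\end{equation}
The operator $J$ preserves $K$ and induces a nilpotent operator $J_Y$ on $Y$. Let $J_X$ be differentiation on $X$. Then $J_Y\nu-\nu J_X=\nu'\in\fn$.

\begin{lemma}\label{lem:rigid}
Let $A_X\in\End X$ and $A_Y\in\End Y$ satisfy $A_Y\nu-\nu A_X\in\fn$ for all $\nu\in\fn$. Then $(A_X,A_Y)$ is a linear combination of $(I,0)$, $(0,I)$ and $(J_X,J_Y)$.
\end{lemma}

\begin{proof}
Put $C\nu=A_Y\nu-\nu A_X$. The operator $\Theta=C\otimes I+I\otimes A_X$ on $P_{a+1,b+1}$ preserves $K$ and induces $A_Y$. Fix $t\in\C$, and let $\varphi(F)=(\Theta F)(t,t)$. The functional $\varphi$ vanishes on $K$. Since
\[
\varphi(\nu\otimes x)=(C\nu)(t)\,x(t)+\nu(t)\,(A_Xx)(t),
\]
it also vanishes on $(u_1-t)(u_2-t)P_{a,b}$. So the functional $F\mapsto\varphi((u_1-u_2)F)$ on $P_{a,b}$ belongs to $\Psi$, and it is zero by \eqref{eq:inj}.

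Thus $\varphi$ factors through restriction to the diagonal $u_1=u_2$. As a functional on $P_{a+b+2}$ it kills the polynomials with a double zero at $t$. So it is a combination of the value and the derivative at $t$. This gives functions $f,g$ of $t$ such that, with products now taken pointwise,
\[
(C\nu)\cdot x+\nu\cdot(A_Xx)=f\cdot(\nu\cdot x)'+g\cdot\nu\cdot x .
\]
Taking $\nu=1$, and then $x=1$, we find
\[
A_Xx=fx'+g_1x,\qquad C\nu=f\nu'+g_2\nu .
\]
Here $f,g_1,g_2$ are polynomials, as one sees by applying the operators to $1$ and $t$. If $\deg f\le1$, then multiplication by $g_1$ preserves $X$ and multiplication by $g_2$ preserves $\fn$, so $g_1$ and $g_2$ are constant. In particular the lemma holds if $f$ is constant.

Suppose that $f$ is not constant. The pairs $(A_X,A_Y)$ satisfying the hypothesis form a Lie algebra, and the bracket with $(J_X,J_Y)$ replaces $f$ by $f'$. So there is a pair with $\deg f=1$. For this pair, $\Theta$ is a non-zero multiple of $u_1\partial_{u_1}+u_2\partial_{u_2}$ modulo $J$ and $I$. Then $K$ is graded by total degree, and hence so are $\Psi^\perp$ and $\Psi$. But $\Psi$ contains $1+\alpha-\beta$ and does not contain $1$, a contradiction.
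\end{proof}

\subsection*{The representation}
Choose Hermitian metrics on $X$ and $Y$, and form the orthogonal sum
\[
V=\C\oplus W,\qquad W=X\oplus Y\oplus\C^{\ell-2},
\]
with coordinates $(c,x,y,z)$. Let $\nu\in\fn$ act by $(c,x,y,z)\mapsto(0,0,\nu x,0)$. From now on $J$ denotes $J_X\oplus J_Y$, extended by zero. For real $\eps$ and positive $\theta_1,\dots,\theta_{\ell-2}$, put
\[
D=\diag(-1-i,\ I_X,\ iI_Y,\ i\theta_1,\dots,i\theta_{\ell-2})+\eps J,\qquad \fg=\C D\oplus\fn .
\]
We have $[\fn,\fn]=0$ and $[D,\nu]=(i-1)\nu+\eps\nu'$, so $\fg$ is a Lie algebra. Let $G$ be the simply connected group with this Lie algebra. Its elements are uniquely of the form $e^\nu e^{tD}$ with $\nu\in\fn$ and $t\in\C$.

\begin{lemma}\label{lem:spheres}
If $\eps$ is close to $0$ and all $\theta_j$ are close to $1$, then $V$ is admissible and $N(G,V)$ is diffeomorphic to $S^{2p-1}\times S^{2q-1}$.
\end{lemma}

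\begin{proof}
By Theorem~\ref{thm:main}(4) we may take $\eps=0$ and $\theta_j=1$. The tangency equations are then
\[
|c|^2=\|x\|^2=\|y\|^2+\|z\|^2,\qquad y\perp\fn x .
\]
In $Q_v(tD+\nu)$ we have $\nu^2=0$, and all the mixed terms vanish because $\langle\nu x,y\rangle=0$. At a tangency with $c=1$ we therefore get
\[
Q_v(tD+\nu)=2\bigl(\re((1+i)t)\bigr)^2+2(\re t)^2+2(\im t)^2+\|\nu x\|^2 .
\]
This is positive definite by \eqref{eq:nonzero}. Normalizing $c=1$ identifies $H/\C^*$ with the unit sphere bundle of the complex vector bundle over $S^{2p-1}\subset X$ with fibres $(\fn x)^\perp\oplus\C^{\ell-2}$. This bundle has rank $q\ge p$. It is trivial, since $\pi_{2p-2}(U(q))=0$ by Bott periodicity.
\end{proof}

Fix parameters as in Lemma~\ref{lem:spheres}, with $\eps\ne0$ and with $1,\theta_1,\dots,\theta_{\ell-2}$ linearly independent over $\Q$. Put $N=N(G,V)$. Then Theorem~\ref{thm:examples}(1) holds; there is no symplectic form because $H^2(N;\R)=0$.

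\begin{lemma}\label{lem:U}
$\PP(\cS)$ lies in the affine chart $\{c=1\}\cong W$, where it equals
\[
U=W\setminus\bigl(\{x=0\}\cup\{y\in\fn x,\ z=0\}\bigr).
\]
The complement of $U$ in $W$ is a closed algebraic set of codimension $p\ge3$.
\end{lemma}

\begin{proof}
Suppose that $c=0$, or $x=0$, or $(y,z)=0$. Then the eigenvalues of $D$ that occur in $v$ lie in an open half-plane bounded by a line through $0$, so $v\notin\cS$. A vector with $y\in\fn x$ and $z=0$ is moved to the last case by some $e^\nu$.

Conversely, let $c=1$ and $(x,y,z)\in U$. Since $J$ normalizes $\fn$,
\[
e^\nu e^{tD}v=\bigl(e^{-(1+i)t},\ e^te^{\eps tJ}x,\ e^{it}e^{\eps tJ}(y+\tilde\nu x),\ (e^{i\theta_jt}z_j)_j\bigr)
\]
for some $\tilde\nu\in\fn$. The norm of $e^{-\eps tJ}$ grows polynomially in $|t|$. Either $y$ has positive distance from $\fn x$, or some $z_j\ne0$. So for some $\theta>0$ and $C>0$,
\[
\|e^\nu e^{tD}v\|\ge C(1+|t|)^{-\dim V}\max\bigl(|e^{-(1+i)t}|,|e^t|,|e^{i\theta t}|\bigr).
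\]
The triangle with vertices $-1-i$, $1$, $i\theta$ contains $0$ in its interior. Hence the maximum grows exponentially in $|t|$, and $v\in\cS$.

Let $\nu_1,\dots,\nu_d$ be a basis of $\fn$. By \eqref{eq:nonzero}, the complement of $U$ is the union of $\{x=0\}$ and $\{z=0,\ \nu_1x\wedge\dots\wedge\nu_dx\wedge y=0\}$. Its part with $x\neq0$ has dimension $p+d$, while $\dim W=p+d+q$. So the codimension is $\min(p,q)=p$.
\end{proof}

\section{Invariants of the examples}

As in \cite{Se}, we lift holomorphic objects along the principal bundle $\pi:U\to N$ and extend them to $W$. In the chart $W$ the group $G$ acts linearly. The element $D$ acts as $\Sigma+\eps J$, where $\Sigma$ is scalar on each of the $\ell$ blocks $X,Y,\C,\dots,\C$, with eigenvalues
\[
2+i,\quad 1+2i,\quad 1+i+i\theta_1,\ \dots,\ 1+i+i\theta_{\ell-2}.
\]
These numbers are linearly independent over $\Q$ and have real part at least $1$. From now on we write $D=\Sigma+\eps J$, and we identify matrices with linear vector fields.

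Let $T=(\C^*)^\ell$ act on $W$ by scaling the blocks. The linear independence says that
\begin{equation}\label{eq:generic}
\text{a character $\chi$ of $T$ is determined by the number }d\chi(\Sigma).
\end{equation}
The torus $T$ normalizes $G$ and preserves $U$, so it acts on $N$. Since $\eps\ne0$, the group
\[
B=TG=(T\times e^{\C J})\ltimes\exp\fn
\]
is a connected solvable algebraic group of dimension $\ell+1+d$.

By Hartogs' theorem, a holomorphic function on $U$ extends to $W$. So it is constant if it is invariant under scalar multiplication. Applying this to the coefficients of a vector field in the frame given by a basis of $\fg$, we obtain:
\begin{equation}\label{eq:vertical}
\text{a linear vector field tangent to the fibres of $\pi$ belongs to $\fg$.}
\end{equation}

\subsection*{Proof of Theorem~\ref{thm:examples}(2)}
The finite-dimensional space of holomorphic vector fields on $N$ is a sum of weight spaces of $T$. Let $\zeta\ne0$ be a field of weight $\chi$. The vertical tangent bundle of $\pi$ is trivial. Also $H^1(U,\cO)=H^1(W,\cO)=0$, because removing an analytic set of codimension at least $3$ does not change $H^1(\cO)$ \cite{Sj}. So $\zeta$ lifts to a holomorphic field $\tilde\zeta$ on $U$, which extends to $W$. By averaging over $(S^1)^\ell$ we may assume that $\tilde\zeta$ has weight $\chi$. As $T$ contains the scalars, $\tilde\zeta$ is then a homogeneous polynomial field.

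The fields $\Sigma$ and $J$ descend to $N$, where they satisfy $\Sigma=-\eps J$. Since $J$ is nilpotent, some power of $\ad J$ kills $\tilde\zeta$. So a power of $\ad\Sigma$ kills $\zeta$. This gives $d\chi(\Sigma)=0$, and $\chi$ is trivial by \eqref{eq:generic}.

Thus $\tilde\zeta$ commutes with $T$, so it is linear and block diagonal. Call its first two blocks $A_X$ and $A_Y$. For $\nu\in\fn$ the bracket $[\tilde\zeta,\nu]$ is tangent to the fibres, because $\tilde\zeta$ descends to $N$. By \eqref{eq:vertical}, $A_Y\nu-\nu A_X\in\fg\cap\Hom(X,Y)=\fn$. Lemma~\ref{lem:rigid} now gives
\[
\tilde\zeta\in\Lie T+\C J=\Lie T+\C D .
\]
So every holomorphic vector field on $N$ comes from $\Lie T$, and $T\to\Aut^0(N)$ is surjective.

Suppose that $\gamma\in T$ acts trivially on $N$. Then $\gamma w=g(w)w$ for a holomorphic map $g:U\to G$. This map is invariant under scalar multiplication, and $G$ is biholomorphic to $\C^{d+1}$. So $g$ is constant, and $\gamma=e^\nu e^{tD}$ for some $\nu$ and $t$. Since $\gamma$ is scalar on $X$ and $\eps J_X\ne0$, we get $t=0$. Then $\gamma$ is unipotent, so $\gamma=1$. Hence $\Aut^0(N)\cong T$. \qed

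\subsection*{Proof of Theorem~\ref{thm:examples}(3)}
We first show that the meromorphic function field of $N$ is $\C(W)^B$. Every $B$-invariant rational function descends to $N$. Conversely, let $f\ne0$ be the pull-back of a meromorphic function on $N$. It extends meromorphically to $W$ by Levi's extension theorem. Near $0$ write $f=F_1/F_2$ with coprime holomorphic germs. From $Df=0$ we get a germ $h$ with $DF_j=hF_j$ for $j=1,2$.

The eigenvalues of $D$ on homogeneous polynomials of degree $m$ have real part at least $m$. So there is a formal power series $\psi$ without constant term such that $D\psi=h-h(0)$. The formal series $R_j=e^{-\psi}F_j$ satisfy $DR_j=h(0)R_j$. By the same bound on the eigenvalues, they are polynomials. Since $F_1R_2=F_2R_1$, we have $f=R_1/R_2$.

As $\Sigma$ is the semisimple part of $D$, also $\Sigma R_j=h(0)R_j$. By \eqref{eq:generic}, $R_1$ and $R_2$ are weight vectors of $T$ with the same weight. So $f$ is invariant under $T$, and hence under $B=TG$.

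The field of rational invariants of a triangular linear group is purely transcendental \cite{Mi}. This applies to $B$ by the Lie--Kolchin theorem. By Rosenlicht's theorem, the transcendence degree is the codimension of a generic orbit. Take a point with $J_Xx\ne0$, $y\notin\fn x$ and all $z_j\ne0$. Suppose that $\diag(\gamma_1,\dots,\gamma_\ell)+tJ+\nu\in\Lie B$ kills it. The $X$-component gives $\gamma_1=t=0$, since $J_X$ is nilpotent. The $Y$-component then gives $\gamma_2=0$ and $\nu=0$. The remaining components give $\gamma_j=0$ for $j>2$. So the generic codimension is $(p+d+q)-(\ell+1+d)=n-\ell$. \qed

\subsection*{Proof of Theorem~\ref{thm:examples}(4)}
Let $F:N\to Z$ be holomorphic, where $(Z,\omega)$ is a compact K\"ahler manifold, and put $\tilde F=F\circ\pi$. We use two results.
\begin{itemize}
\item A holomorphic map into a compact K\"ahler manifold extends meromorphically across an analytic set of codimension at least $2$ (Siu \cite{Siu}).
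\item Locally on its target, a proper modification is dominated by a projective modification (Hironaka's Chow lemma \cite{Hi}).
\end{itemize}
By the first, the closure $\Gamma\subset W\times Z$ of the graph of $\tilde F$ is a proper modification of $W$. For $w\in U$ we have $\tilde F(e^{-tD}w)=\tilde F(w)$, and $e^{-tD}w\to0$ as $t\to+\infty$. So $\{0\}\times F(N)$ lies in the fibre of $\Gamma$ over $0$. By the second result, the irreducible compact analytic set $F(N)$ is the image of a projective variety. It is therefore a Moishezon space (see \cite[\S3]{Ue}), so finitely many meromorphic functions separate the points of a dense Zariski open subset of it. Their pull-backs to $U$ are $B$-invariant, by the proof of (3). Hence $\tilde F$ is $B$-invariant.

Using $T$ to let $z$ tend to $0$, we get $\tilde F(x,y,z)=\tilde F(x,y,0)$ on the dense set where $y\notin\fn x$. Let $E$ be the vector bundle over $\PP(X)$ with fibres $Y/\fn x$, and let $\PP(E)$ be its bundle of lines. The restriction of $\tilde F$ to $U\cap\{z=0\}$ descends to a holomorphic map $F_0:\PP(E)\to Z$. It suffices to show that $F_0$ is constant.

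The map $F_0$ is invariant under the algebraic action of $e^{\C J}$. This action fixes the point $[1]\in\PP(X)$ given by the constant polynomial. It is non-trivial on the fibre over this point, since $Y/(\fn\cdot1)$ maps equivariantly onto $P_{a+b+2}/P_{a+1}$, where differentiation is nilpotent and non-zero because $b\ge1$. It is also non-trivial on $\PP(X)$. Taking orbit closures, we see that $F_0$ contracts a curve contained in a fibre and a curve not contained in a fibre. Their classes span $H_2(\PP(E);\R)\cong\R^2$. So the semipositive form $F_0^*\omega$ is exact. Since $\PP(E)$ is compact K\"ahler, this form vanishes, and $F_0$ is constant. \qed

\subsection*{Proof of Theorem~\ref{thm:examples}(5)}
We have $\ell\le q-p+2\le n-3$. A maximal torus action needs a compact torus of dimension at least $n$, and homogeneity needs $\dim\Aut^0(N)\ge n$. Both are excluded by (2).

Now let $N'$ be a manifold given by Theorem A or B of \cite{Se}, with tangency locus $H'$. If the group is trivial, $N'$ is a projective space and differs from $N$. Otherwise its Lie algebra is $\fg'=\mathfrak a\oplus\fn^+$, where $\fk^\C=\fg'\oplus\fk$ and $\ft^\C=\mathfrak a\oplus\ft$ for a maximal abelian subalgebra $\ft\ne0$ of $\fk$. The algebra $\ft^\C$ normalizes $\fg'$, so it acts on $N'$, and $\mathfrak a$ acts trivially. Therefore the image of $\ft$ in $\Lie\Aut^0(N')$ is a complex subspace. It lies in the Lie algebra of a compact subgroup, namely the image of the closure of $\exp\ft$ in the unitary group.

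This subspace is non-zero. Indeed, if $\tau\in\ft$ acts trivially and $v\in H'$, then $(\tau-\xi)v\in\C v$ for some $\xi\in\fg'$. We have $\langle\eta v,v\rangle=0$ for all $\eta\in\fk^\C$, so $(\tau-\xi)v=0$. The same identity, applied to a commutator, gives
\[
\|(\eta_1+i\eta_2)v\|^2=\|\eta_1v\|^2+\|\eta_2v\|^2\qquad(\eta_1,\eta_2\in\fk).
\]
So no non-zero element of $\fk^\C$ kills $v$, and $\tau=\xi\in\fk\cap\fg'=0$.

On the other hand, the Lie algebra of the maximal compact subgroup $(S^1)^\ell$ of $\Aut^0(N)\cong(\C^*)^\ell$ contains no non-zero complex subspace. So $N$ and $N'$ are not biholomorphic. \qed

\subsection*{Proof of Corollary~\ref{cor:optimal}}
Apply Theorem~\ref{thm:examples} with $p=\lfloor(n+1)/2\rfloor$, $q=n+1-p$ and $\ell=2$. The connectivity $2p-2$ equals $n-1$ for odd $n$ and $n-2$ for even $n$.

Consider any $N(G,V)$ of dimension $n$. If $G=1$, it is $\PP^n$, which is not $2$-connected and carries an $n$-torus of automorphisms. If $G\ne1$, then by Proposition~\ref{prop:torus} a compact torus of dimension at least $2$ acts effectively on it by biholomorphisms, and its Euler characteristic is zero. An $n$-connected closed $2n$-manifold has Euler characteristic $2$. For even $n$, an $(n-1)$-connected one has Euler characteristic $2+b_n>0$. So neither bound can be improved. \qed

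\end{document}
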